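\documentclass{article}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{A sharp criterion for the frog model with drift on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frog model on $\Z^d$, $d\geq 2$, in which the numbers of sleeping frogs are i.i.d.\ copies of a random variable $\eta$ and active frogs perform a random walk with nonzero drift. We show that recurrence is governed by the single quantity
$$J(\eta)=\int_0^\infty u\,\Prob\big(\log(1+\eta)>u\big)^{2/d}\,du.$$
The model is transient when $J(\eta)$ is small and recurrent when $J(\eta)$ is large, with thresholds that depend only on the walk. This determines the critical density of occupied sites up to a constant factor, uniformly over all distributions of $\eta$. It also leads to the extension of the Gantert--Schmidt criterion to every dimension: the model is recurrent for all drifts if and only if $J(\eta)=\infty$. In the plane this condition reads $\E[(\log^+\eta)^2]=\infty$. For $d\geq 3$ it is strictly weaker than $\E[(\log^+\eta)^d]=\infty$, and it is not equivalent to any moment condition.
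\end{abstract}

\section{Introduction}

In the frog model on $\Z^d$, one active frog is placed at the origin and $\eta_x$ sleeping frogs are placed at each site $x\neq 0$. Active frogs perform independent random walks, and they wake the frogs at every site they visit. The model is called \emph{transient} if almost surely finitely many frogs visit the origin, and \emph{recurrent} if almost surely infinitely many do. When the walk has a drift, each frog is eventually carried away, and the basic question is how many sleeping frogs are needed to overcome this. We consider the case in which the $\eta_x$ are i.i.d.\ copies of a random variable $\eta$ with values in $\{0,1,2,\dots\}$. Three lines of earlier work lead up to our results.

The first concerns $d=1$, where the answer is known. Gantert and Schmidt \cite{GS} proved that for an irreducible nearest neighbor walk with any nonzero drift,
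\begin{equation}\label{GS}
\text{the model is recurrent}\iff\E[\log^+\eta]=\infty .
\end{equation}
Rosenberg \cite{R} later found a sharp condition on $\Z$ that allows both the number of frogs and their drift to vary with the starting point.

The second consists of sufficient conditions in higher dimensions. D\"obler and Pfeifroth \cite{DP} showed that $\E[(\log^+\eta)^{(d+1)/2}]=\infty$ forces recurrence, however strong the drift. Kosygina and Zerner \cite{KZ} proved a general zero-one law, and used it to show that uniformly elliptic frogs are recurrent whenever
\begin{equation}\label{KZ}
\Prob(\eta\geq n)\geq \frac{C}{(\log n)^d}\quad\text{for all large }n,
\end{equation}
where $C$ is a sufficiently large constant. They also showed that $\E[(\log^+\eta)^d]=\infty$ is necessary for recurrence when the frogs drift away from the origin. This converse does not cover a constant drift, under which the frogs that start upstream are carried toward the origin.

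The third is the work of D\"obler, Gantert, H\"ofelsauer, Popov and Weidner \cite{DGHPW}. They showed that for $d\geq 2$ the model with one frog per site can be either recurrent or transient, depending on the walk. So no condition on $\eta$ alone decides the matter in all cases, and the question that corresponds to \eqref{GS} is this: which $\eta$ admit a transient phase, and which are recurrent for every drift? The transience proofs in \cite{DGHPW} use branching random walks. To our knowledge, no transience result under logarithmic tail assumptions was available for an irreducible walk with constant drift in $d\geq2$.

\bigskip
\noindent{\bf Statement and discussion of results.} From now on $d\geq 2$. By a \emph{step law} we mean a finitely supported probability measure $\pi$ on $\Z^d$ whose random walk is irreducible and whose mean $v$ is nonzero. No symmetry is assumed. Define
\begin{equation}\label{J}
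J(\eta)=\int_0^\infty u\,\Prob\big(\log(1+\eta)>u\big)^{2/d}\,du\ \in[0,\infty].
\end{equation}

\begin{theorem}\label{main}
For every step law $\pi$ there are constants $0<c_\pi\leq C_\pi<\infty$ such that the following hold for every $\eta$.
\begin{enumerate}
\item[(i)] If $J(\eta)<c_\pi$, the model is transient. Moreover, the visited sites almost surely lie in a translate of a fixed closed convex cone that contains no line.
\item[(ii)] If $J(\eta)>C_\pi$, the model is recurrent. Moreover, almost surely every site is visited by infinitely many frogs.
\end{enumerate}
\end{theorem}

Section \ref{s:app} contains the applications. We show there that $\eta$ is recurrent for every step law if and only if $J(\eta)=\infty$ (Theorem \ref{drift}), and that for $d\geq 3$ no moment condition can replace this one (Proposition \ref{nomoment}). We then show that if sites are occupied with probability $\rho$, the critical value of $\rho$ is of order $\min\{1,J(\eta)^{-d/2}\}$ (Theorem \ref{density}). We do not locate the transition inside the window $[c_\pi,C_\pi]$, and we do not address the conjecture of \cite{DGHPW} that the phases are separated by a monotone curve.

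The exponent $2/d$ has the following informal explanation. A site holding $e^r$ frogs can send a frog a distance of order $r$ in any direction. Suppose that activation already spreads throughout some cone around $v$, and consider a route of length $L$ along the boundary of that cone. The sites that the route can take in at a cost of order $r$ form a region of length $L$, thickness $r$, and width $\sqrt{Lr}$ in the other $d-2$ directions. This region has volume $(Lr)^{d/2}$. If sites holding $e^r$ frogs have density $p$, one of them is found when $(Lr)^{d/2}p\approx 1$, and using it widens the cone by an angle $r/L\approx r^2p^{2/d}$. The sum of these angles over dyadic $r$ is comparable to $J(\eta)$. We prove that no chain of frogs gains more than this, and that a suitable strategy gains this much.

Some ingredients have precedents. That exponentially many frogs cover a ball is the idea behind the logarithmic conditions in \cite{AMP,KZ}, and recurrence is deduced in \cite{DGHPW}, as it is here, from a dense set of visited sites upstream. Our confinement estimate is in the spirit of Lipschitz percolation \cite{DDGHS} and of the work on heavy-tailed Boolean models in \cite{Go,GM}. Integrals of a fractional power of the tail also govern greedy lattice animals \cite{M,BSV}. Apart from textbook facts, the only outside result we use is the BK inequality \cite{BK}.

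\section{Transience and recurrence for a general step law}

\subsection{Heights and cones}

We sample the path of every frog in advance. A site is visited exactly when it is joined to the origin by a finite sequence of sites, each lying on the path of a frog from the previous one. Hence waking times play no role, and removing frogs can only shrink the set of frogs that are woken.

Given a vector $v\neq0$, a \emph{height function} is a linear map $t:\R^d\to\R$ with $t(v)=1$. We write $H=\ker t$ and $y(z)=z-t(z)v\in H$. With $|\cdot|$ the Euclidean norm, we define for $s>0$
$$\Gamma_s=\{z\in\R^d:|y(z)|\leq s\,t(z)\},\qquad \|z\|_s=s|t(z)|+|y(z)|.$$
The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $d$, $v$, $t$ and, when a walk is involved, on $\pi$. We often use that $x\mapsto x^{2/d}$ is subadditive on $[0,\infty)$.

\subsection{Confining the frogs to a cone}

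Transience will follow from a statement in which the frogs at a site $x$ are allowed to visit an entire cone, with its apex at a random distance upstream of $x$.

\begin{prop}\label{confine}
For every $v$ and $t$ there is $\varepsilon_0>0$ with the following property. Let $(R_x)_{x\in\Z^d}$ be independent random variables with values in $\{0,1,2,\dots\}$. Suppose that $\Prob(R_x>u)\leq F(u)$ for all $x\neq0$ and $u\geq 0$, where $F:[0,\infty)\to[0,1]$ is nonincreasing and
$$\int_0^\infty uF(u)^{2/d}\,du\leq\varepsilon_0 .$$
Write $x\to x'$ if $x'\in x-R_xv+\Gamma_1$, and let $\mathcal C$ be the set of sites that can be reached from $0$ by such steps. Then almost surely $\mathcal C\subset -Zv+\Gamma_{4\sqrt d}$ for some finite $Z$, and only finitely many $x\in\mathcal C$ satisfy $x\to0$.
\end{prop}

The exponent comes from the following estimate.

\begin{lemma}\label{laplace}
Let $\theta\in(0,1]$, $\lambda\in[\frac12,1]$, $\delta\in(0,\frac12]$, $a\in\R^d$, and let $b\in H$ satisfy $|b|\leq\lambda-\delta$. Then
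$$\sum_{z\in\Z^d-a}\exp\Big(-\theta\big|t(z)-\lambda|y(z)|\big|-\theta\big(\lambda|y(z)|-b\cdot y(z)\big)\Big)\leq C\theta^{-d}\delta^{-d/2}.$$
\end{lemma}

\begin{proof}
The exponent is $C$-Lipschitz in $z$, so the sum is at most $C$ times the corresponding integral. Integrating first in $t$ and then in $|y|$ gives the bound
$$C\theta^{-d}\int(\lambda-b\cdot\omega)^{-(d-1)}\,d\omega,$$
where $\omega$ ranges over the unit sphere of $H$. For $d=2$ this sphere has two points, and the integral is at most $2/\delta$. For $d\geq3$, let $\phi$ be the angle between $\omega$ and $b$ (or any fixed direction, if $b=0$). Then $\lambda-b\cdot\omega\geq c(\delta+\phi^2)$, so the integral is at most
$$C\int_0^\infty\phi^{d-3}(\delta+\phi^2)^{-(d-1)}\,d\phi\leq C\delta^{-d/2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{confine}]
For $k\geq0$ put $F_k=F(2^{k-1})$ and $\kappa_k=2^{kd}F_k$. Since $F$ is nonincreasing, $\sum_k\kappa_k^{2/d}\leq C\varepsilon_0$. Declare each pair $(x,k)$ to be a \emph{mark of rank $k$} with probability $F_k$, independently. Let $\tilde R_x$ be the largest $2^k$ for which $(x,k)$ is a mark, or $0$ if there is none. If $m$ is an integer with $2^{k-1}<m\leq2^k$ and $x\neq 0$, then $\Prob(R_x\geq m)\leq F_k\leq\Prob(\tilde R_x\geq m)$. We may therefore assume that $R_x\leq\tilde R_x$ for all $x\neq0$, and that $R_0$ is independent of the marks.

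A \emph{chain} from $a\in\R^d$ to $z\in\R^d$ is a sequence of $n\geq0$ distinct marks $(x_1,k_1),\dots,(x_n,k_n)$ such that, with $a_0=a$ and $a_i=x_i-2^{k_i}v$,
$$x_i\in a_{i-1}+\Gamma_1\quad(1\leq i\leq n),\qquad z\in a_n+\Gamma_1 .$$
Every site of $\mathcal C$ is the endpoint of a chain from $-R_0v$. To see this, take a self-avoiding sequence of steps from $0$, omit the intermediate sites with $R_x=0$, and use that $\Gamma_1$ is a convex cone containing $v$.

For $b\in H$ put $\ell_b(z)=t(z)-b\cdot y(z)$. Let $\Phi_k(a,b,h)$ be the probability that some chain from $a$, with all ranks less than $k$, ends at a point $z$ with $\ell_b(z-a)\leq h$. Set
$$\delta_k=(2C_1\kappa_k)^{2/d},\qquad\lambda_k=1-\sum_{i<k}\delta_i ,$$
where $C_1$ is $2^{d+2}e^{1/2}$ times the constant of Lemma \ref{laplace}. Choose $\varepsilon_0$ so small that $\sum_k\delta_k\leq\frac14$. We claim that
\begin{equation}\label{claim}
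\Phi_k(a,b,h)\leq4e^{h/2^k}\qquad\text{for all }a\in\R^d,\ h\in\R,\ |b|\leq\lambda_k .
\end{equation}
For $k=0$ only the empty chain is allowed, and \eqref{claim} holds because $\ell_b\geq0$ on $\Gamma_1$.

Assume \eqref{claim} for some $k$, and put $\theta=2^{-k-1}$. A probability is at most its square root, so
\begin{equation}\label{root}
\Phi_k(a,b,h)\leq2e^{\theta h}\qquad(|b|\leq\lambda_k).
\end{equation}
Let $f_k(a,x)$ be the probability that there is a chain from $a$ to $x$ with all ranks less than $k$. Put $g=t(x-a)-\lambda_k|y(x-a)|$. Applying \eqref{claim} with $b$ of length $\lambda_k$ in the direction of $y(x-a)$ gives
$$f_k(a,x)\leq\min\{1,4e^{2\theta g}\}\leq4e^{\theta g-\theta|g|}.$$
Lemma \ref{laplace} now shows that, whenever $0<\delta\leq\frac12$ and $|b|\leq\lambda_k-\delta$,
\begin{equation}\label{kernel}
e^{1/2}F_k\sum_{x\in\Z^d}f_k(a,x)e^{-\theta\ell_b(x-a)}\leq C_1\kappa_k\delta^{-d/2}\qquad\text{for all }a\in\R^d .
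\end{equation}

Define $\Phi_{k,m}(a,b,h)$ like $\Phi_k(a,b,h)$, but using chains that have all ranks at most $k$ and exactly $m$ marks of rank $k$. Suppose these marks lie at $x_1,\dots,x_m$, and now write $a_0=a$ and $a_i=x_i-2^kv$. They cut the chain into $m+1$ chains, which use disjoint sets of marks of rank less than $k$. The BK inequality \cite{BK} says that, for independent Bernoulli variables, the probability that several increasing events occur on disjoint sets of variables is at most the product of their probabilities. It applies here by a monotone limit, since chains are finite. Hence
$$\Phi_{k,m}(a,b,h)\leq\sum_{x_1,\dots,x_m}\Big(\prod_{i=1}^mF_k\,f_k(a_{i-1},x_i)\Big)\,\Phi_k\big(a_m,b,h-\ell_b(a_m-a)\big).$$
We have $\ell_b(a_m-a)=\sum_i\ell_b(x_i-a_{i-1})-m2^k$. Using \eqref{root} on the last factor, and then \eqref{kernel} to sum over $x_m,\dots,x_1$, we obtain
\begin{equation}\label{mmarks}
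\Phi_{k,m}(a,b,h)\leq2e^{\theta h}\big(C_1\kappa_k\delta^{-d/2}\big)^m\qquad(|b|\leq\lambda_k-\delta).
\end{equation}
With $\delta=\delta_k$ the quantity in parentheses equals $\frac12$, and summing over $m\geq0$ gives \eqref{claim} for $k+1$. (If $\kappa_k=0$, then \eqref{root} already gives it.) Thus \eqref{claim} and \eqref{mmarks} hold for all $k$.

Now let $|b|\leq\frac14$ and $h<0$. A chain from $a$ to a point $z$ with $\ell_b(z-a)\leq h$ cannot be empty. We sort such chains by their largest rank and use \eqref{mmarks} with $\delta=\frac14$. The probability that one exists is then at most
$$\sum_{k\geq0}\sum_{m\geq1}\Phi_{k,m}(a,b,h)\leq C\sum_{k\geq0}\kappa_k\,e^{h/2^{k+1}}.$$
This tends to $0$ as $h\to-\infty$, because $\sum_k\kappa_k<\infty$. So $\ell_b$ is almost surely bounded below on $\mathcal C$. Letting $4b$ run over an orthonormal basis of $H$ and its negatives gives the first assertion.

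It follows that $t(x)>c|x|$ for all but finitely many $x\in\mathcal C$. On the other hand $x\to0$ requires $R_x\geq t(x)$. Since $\sum_xF(c|x|)\leq C+C\sum_k\kappa_k<\infty$, the second assertion follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Colonies, teams and relays}\label{s:relay}

We turn to the construction behind recurrence. Fix a step law $\pi$ with mean $v$ and a height function $t$, and put
$$\Lambda=3^{d/2},\qquad s_*=6|v|,\qquad B=16\cdot27^2 .$$
We use four more parameters. First $\gamma\leq\min\{1,s_*\}$ is chosen small, and then $K$, $A$ and $r_*$ are chosen large, in that order. All four depend only on $\pi$ and $t$, and the constants $c,C$ do not depend on them.

For a finite sequence $(r_j,\delta_j)_{0\leq j\leq n}$ with $0<\delta_j\leq1$, write
$$D_j=\delta_0+\dots+\delta_j,\qquad s_j=\gamma D_j^{d/2},\qquad s_{-1}=0 .$$
We call the sequence a \emph{ladder} if $r_0\geq r_*$, $\delta_0\geq1/r_0$, $s_{n-1}<s_*\leq s_n$, and for $0\leq j<n$
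\begin{equation}\label{ladder}
r_{j+1}\geq Kr_j,\qquad r_{j+1}\delta_{j+1}\geq Kr_j\delta_j,\qquad\delta_{j+1}\leq2D_j .
\end{equation}
Given a ladder, define
$$p_j=\delta_j^{d/2}r_j^{-d},\qquad N_j=\lceil e^{Ar_j}\rceil,\qquad L_j=\frac{r_j}{s_j-s_{j-1}},\qquad V_j(T)=Br_j^2\Big(1+\frac T{L_j}\Big).$$
Since $d/2\geq1$, we have
\begin{equation}\label{incr}
\frac{s_j\delta_j}{D_j}\leq s_j-s_{j-1}\leq\frac d2\cdot\frac{s_j\delta_j}{D_j},
\end{equation}
and $s_j/D_j$ is nondecreasing in $j$. Together with \eqref{ladder} this gives
\begin{equation}\label{compare}
s_{j+1}\leq\Lambda s_j,\qquad s_j\leq\Lambda s_*,\qquad V_j(T)\leq\frac dK\,V_{j+1}(T).
\end{equation}

The \emph{colony system} of the ladder is the following configuration. Independently for each site and each $j$, the site carries a \emph{colony of type $j$} with probability $p_j$. Such a colony consists of $N_j$ sleeping frogs, together with their independent paths.

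A \emph{team} at a site $x$ is a family of $N_0$ independent $\pi$-walks started at $x$, which is independent of the colonies at heights above $t(x)$. We regard these walks as active frogs. For a site $z$ with $t(z)>t(x)$, we say that the team \emph{$j$-reaches} $z$ if $z$ is visited when only the colonies of types at most $j$ with heights in $(t(x),t(z))$ are present. The \emph{$j$-history} of $z$ consists of the paths of the team, the positions and paths of those colonies, and the positions of the colonies of types at most $j$ at height exactly $t(z)$.

A \emph{$j$-relay} is a random site $X$, with $t(X)>t(x)$, that has the following three properties:
\begin{itemize}
\item $X$ carries a colony of type $0$;
\item the team $j$-reaches $X$;
\item for each $z$, the event $\{X=z\}$ is determined by the $j$-history of $z$.
\end{itemize}
Given $X=z$ and the $j$-history of $z$, the colonies above $t(z)$ retain their original law, and the colony of type $0$ at $z$ is a team. We can therefore run a second relay from $X$, chosen according to the value of $X$. Any bounded number of such concatenations yields a $j$-relay. Note also that $j$-relays do not involve colonies of types greater than $j$, so they may be used after conditioning on those colonies.

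The next proposition says that a relay can be aimed at any point of $\Gamma_{s_j}$, with a diffusive error.

\begin{prop}\label{aim}
For every ladder and every $0\leq j\leq n$, the following statement holds.

\smallskip
\noindent$(P_j)$\quad For every team at a site $x$ and every $q\in\R^d$ with $q-x\in\Gamma_{s_j}\setminus\{0\}$, there is a $j$-relay $X$ with
$$t(X)\geq t(q)\quad\text{and}\quad\E\|X-q\|_{s_j}^2\leq V_j\big(t(q-x)\big).$$
\end{prop}

We say that such a relay is \emph{aimed at} $q$. The proof is given in Section \ref{s:widen}, and it rests on three lemmas.

\begin{lemma}\label{walk}
If $z\in\Z^d$ and $t(z)\geq0$, a $\pi$-walk from $0$ visits $z$ with probability at least $e^{-C(1+|y(z)|)}(1+t(z))^{-C}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor t(z)\rfloor$. By Stirling's formula, with probability at least $c(1+m)^{-C}$ each possible step $w$ is used $m\pi(w)+O(1)$ times among the first $m$ steps. The walk is then within distance $C(1+|y(z)|)$ of $z$. By irreducibility it can go on to $z$ along a prescribed path of at most $C(1+|y(z)|)$ steps.
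\end{proof}

The second lemma reduces $(P_j)$ to the construction of a single block.

\begin{lemma}\label{steer}
Write $s=s_j$, $r=r_j$ and $L=L_j$. Suppose that for a team at the origin and every $a\in H$ with $|a|\leq s$ the following hold, where $\psi(z)=y(z)-t(z)a$.
\begin{enumerate}
\item[(a)] For every unit vector $\omega\in H$ there is a $j$-relay $X$ with
$$t(X)\geq L,\qquad\E[\omega\cdot\psi(X)]\geq0,\qquad\E\|X-L(v+a)\|_s^2\leq(27r)^2 .$$
\item[(b)] For every $T\in(0,L)$ there is a $j$-relay $X$ with $t(X)\geq T$ and $\E\|X-T(v+a)\|_s^2\leq(27r)^2$.
\end{enumerate}
Then $(P_j)$ holds.
\end{lemma}

\begin{proof}
By translation we may take $x=0$ and $q=T(v+a)$, with $T>0$ and $|a|\leq s$. The map $\psi$ is linear, with $\psi(v+a)=0$ and $|\psi(z)|\leq\|z\|_s$.

Start from $X_0=0$. As long as $t(X_i)\leq T-L$, obtain $X_{i+1}$ by running (a) from $X_i$, with $\omega$ pointing opposite to $\psi(X_i)$ (arbitrary if $\psi(X_i)=0$). There are at most $T/L$ such steps. The cross term in $|\psi(X_i)+\psi(X_{i+1}-X_i)|^2$ has nonpositive conditional mean, so each step adds at most $(27r)^2$ to $\E|\psi(X_i)|^2$. If the height is still below $T$ afterwards, finish by applying (b) to the remaining height. The resulting relay $X$ has $t(X)\geq T$ and
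$$\E|\psi(X)|^2\leq2(27r)^2(1+T/L).$$
Next, $s(t(X)-T)$ is at most the $\|\cdot\|_s$-error of the last piece. We bound its square by the sum of the squared errors of all the pieces, and get
$$\E\big[s^2(t(X)-T)^2\big]\leq(27r)^2(1+T/L).$$
The lemma follows, since $\|X-q\|_s\leq|\psi(X)|+2s(t(X)-T)$ and $(\sqrt2+2)^2<16$.
\end{proof}

The third lemma turns approximate aim into an exact hit, by correcting the error with relays of lower and lower type.

\begin{lemma}\label{approach}
Assume $(P_0),\dots,(P_j)$. Consider a team at $x$ and a site $z$. Put $T=t(z-x)$, and suppose that the \emph{margin} $m=s_jT-|y(z-x)|$ is positive.
\begin{enumerate}
\item[(i)] For every $M\geq1$ there is a $j$-relay $X$ such that
$$\Prob\big(t(X)<t(z),\ \|z-X\|_{s_0}\leq2Mr_0\big)\geq1-\frac{CV_j(T)}{m^2}-\frac CM .$$
\item[(ii)] There is a constant $c>0$ such that, if $V_j(T)\leq cm^2$, the team $j$-reaches $z$ with probability at least $\frac12$.
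\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq0$ put
$$j_i=\max\{j-i,0\},\qquad\sigma_i=s_{j_i},\qquad\tau_i=4^{-i}\frac m{2s_j},\qquad q_i=z-\tau_iv .$$
In stage $i$ we run a $j_i$-relay aimed at $q_i$, starting from the current team, and call its endpoint $X_i$. The stage \emph{succeeds} if $\|X_i-q_i\|_{\sigma_i}\leq\sigma_i\tau_i/(4\Lambda)$. We stop at the first failure, or after the first stage $i\geq j$ with $s_0\tau_i\leq Mr_0$. Let $X$ be the last endpoint.

These relays exist. Indeed $q_0-x\in\Gamma_{s_j}\setminus\{0\}$. If stage $i$ succeeds, then
$$\tau_i/2\leq t(q_{i+1}-X_i)\leq\tau_i\quad\text{and}\quad|y(q_{i+1}-X_i)|\leq\sigma_{i+1}\tau_i/4,$$
so that $q_{i+1}-X_i\in\Gamma_{\sigma_{i+1}}\setminus\{0\}$. If all stages succeed, then $t(X)<t(z)$ and $\|z-X\|_{s_0}\leq2Mr_0$.

For $i\leq j$, \eqref{compare} gives $\sigma_i\tau_i\geq(4\Lambda)^{-i}m/2$ and $V_{j-i}\leq(d/K)^iV_j$. By Markov's inequality, stage $i$ fails with probability at most
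$$\frac{CV_{j-i}(T)}{(\sigma_i\tau_i)^2}\leq C\Big(\frac{16\Lambda^2d}K\Big)^i\,\frac{V_j(T)}{m^2}.$$
For $K\geq32\Lambda^2d$ these bounds sum to at most $CV_j(T)/m^2$. A stage $i>j$ is performed only if $s_0\tau_{i-1}>Mr_0$. In that case $V_0(\tau_{i-1})\leq2Br_0s_0\tau_{i-1}$, so the stage fails with probability at most $Cr_0/(s_0\tau_{i-1})$. These bounds form a geometric progression with sum at most $C/M$. This proves (i).

For (ii), choose constants $M$ and $c$ so that the event in (i) has probability at least $\frac34$. We have $s_0\geq\gamma r_0^{-d/2}$. So on this event $|y(z-X)|\leq Cr_0$ and, if $r_*$ is large, $t(z-X)\leq e^{r_0}$. By Lemma \ref{walk}, each of the $N_0$ frogs of the team at $X$ visits $z$ with probability at least $e^{-Cr_0}$. For $A$ large, one of them does so with probability at least $\frac34$.
\end{proof}

\subsection{Widening the cone}\label{s:widen}

\begin{proof}[Proof of Proposition \ref{aim}]
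We use induction on $j$, and in each case we verify (a) and (b) of Lemma \ref{steer}.

\medskip
\noindent{\bf Part 1: the statement $(P_0)$.}
Write $r=r_0$, $p=p_0$, $s=s_0$ and $L=L_0=r/s$. Then $s=\gamma pr^d\leq\gamma$. If $r_*\geq1/\gamma$, both $1/p$ and $1/s$ are at most $r^C$.

Fix $a$ and $\omega$. Let $z$ be the lowest site carrying a colony of type $0$ in the cylinder
$$\{w:\ t(w)\geq L,\ |y(w)-4r\omega|\leq r\},$$
with ties broken by a fixed rule. Put $U=s(t(z)-L)/r$. For $h\geq r$, the cylinder contains at least $chr^{d-1}$ sites with heights in $[L,L+h]$. Hence $\Prob(U>u)\leq e^{-cu/\gamma}$ for $u\geq\gamma$, and so $\E U^4\leq1$ if $\gamma$ is small. Since $|a|t(z)\leq r+rU$, we have $\omega\cdot\psi(z)\geq2r-rU$. We also have $\|z-L(v+a)\|_s\leq6r+rU$. Therefore
\begin{equation}\label{base}
\E[\omega\cdot\psi(z)]\geq r,\qquad\E\|z-L(v+a)\|_s^2\leq(7r)^2 .
\end{equation}

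Let $\mathcal F$ be the event that no member of the team visits $z$. Since $\E[t(z)^4]\leq r^C$, we have $\Prob(t(z)>e^r)\leq r^Ce^{-4r}$. When $t(z)\leq e^r$, each member visits $z$ with probability at least $e^{-Cr}$, by Lemma \ref{walk}. So $\Prob(\mathcal F)\leq e^{-r}$ if $A$ and $r_*$ are large.

Now follow the first member of the team. Let $X^\circ$ be the first site on its path that is higher than $z$, is higher than all earlier sites of the path, and carries a colony of type $0$. Define $X=z$ on $\mathcal F^c$ and $X=X^\circ$ on $\mathcal F$. Then $X$ is a $0$-relay with $t(X)\geq L$.

Given $z$ and the path, the record sites above $t(z)$ carry colonies of type $0$ independently with probability $p$. The number of steps needed to reach $X^\circ$ is thus the first passage time above $t(z)$, plus an independent geometric number of waiting times between records. By Hoeffding's inequality, the first passage time above a height $u\geq0$ has $L^4$ norm at most $C(1+u)$. The waiting times between records are the case $u=0$. Hence $\E\|X^\circ-z\|_s^4\leq r^C$, and the Cauchy--Schwarz inequality gives
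$$\E\|X-z\|_s^2\leq r^Ce^{-r/2}\leq1$$
for $r_*$ large. With \eqref{base} this proves (a), with $8r$ in place of $27r$. The same relay proves (b), because $\|(L-T)(v+a)\|_s\leq2r$ for $0<T<L$.

\medskip
\noindent{\bf Part 2: $(P_0),\dots,(P_j)$ imply $(P_{j+1})$.}
Write $s=s_j$, $s'=s_{j+1}$, $r=r_{j+1}$ and $L=L_{j+1}=r/(s'-s)$. Fix $a\in H$ with $|a|\leq s'$. By \eqref{compare},
\begin{equation}\label{small}
V_j(T)\leq\frac{2Bd}K\,r^2\quad(T\leq L),\qquad\|\cdot\|_{s'}\leq\Lambda\|\cdot\|_s .
\end{equation}
For (b), use a $j$-relay aimed at $T(v+as/s')$. This point differs from $T(v+a)$ by a vector in $H$ of length at most $r$. So (b) follows from \eqref{small} when $K$ is large.

For (a), we first describe the region in which we look for a large colony. Put $\mu=r/\Lambda$, and note that $sL\geq\mu$. Write $a=|a|\ee$ with $\ee$ a unit vector in $H$, and set
$$\xi=\min\{|a|L,\ sL-\mu\},\qquad q=Lv+\xi\ee .$$
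Then $q\in\Gamma_s$, and $q-L(v+a)$ is a vector in $H$ of length at most $2r$. Define
$$Q=\Big\{\lambda q+\alpha\ee+w:\ \tfrac13\leq\lambda\leq\tfrac23,\ \ |\alpha|\leq\tfrac\mu{12},\ \ w\in H,\ \ w\perp\ee,\ \ |w|\leq\tfrac16\sqrt{\mu sL}\Big\}.$$
For $\lambda$ and $w$ in these ranges,
$$\lambda^2(sL-\mu/2)^2-\lambda^2(sL-\mu)^2\geq\lambda^2\mu sL/4\geq|w|^2,$$
and so $|\lambda\xi\ee+w|\leq\lambda(sL-\mu/2)$. The set $Q$ is also invariant under $z\mapsto q-z$. It follows that
\begin{equation}\label{margin}
s\,t(z)-|y(z)|\geq\frac\mu{12}\quad\text{and}\quad q-z\in\Gamma_s\setminus\{0\}\qquad\text{for all }z\in Q .
\end{equation}

Next we count the sites of $Q$. Its volume is at least $cL\mu(\mu sL)^{(d-2)/2}$. Moving a point a distance at most $\sqrt d$ changes $\lambda$ by at most $C/L\leq C/r$, and changes $\alpha$ and $w$ by at most $C$. Here we used $\xi/L\leq s\leq s'\leq\Lambda s_*$. Since $\sqrt{\mu sL}\geq\mu$, for $r_*$ large $Q$ contains every unit cube that meets the concentric copy of $Q$ of half the size. Hence $Q$ contains at least $c(rL)^{d/2}s^{d/2-1}$ sites. By \eqref{incr} we have $L\geq c\,rD_{j+1}/(s'\delta_{j+1})$, and therefore
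$$p_{j+1}\cdot\#(Q\cap\Z^d)\geq c\,\frac{D_{j+1}^{d/2}}{s'}=\frac c\gamma\geq1$$
if $\gamma$ is small.

Fix $\omega$, and let $\mathcal E$ be the event that the following three attempts all succeed.
\begin{enumerate}
\item[1.] We look for a colony of type $j+1$ in $Q$. There is one with probability at least $\frac12$. We choose one by a fixed rule and call its site $z$.
\item[2.] We ask that the team $j$-reach $z$. By \eqref{small}, \eqref{margin} and Lemma \ref{approach}(ii), this has conditional probability at least $\frac12$ if $K$ is large.
\item[3.] Let $z'$ be a site, chosen by a fixed rule, with $t(z')\geq t(z)$ and $|z'-z-24r\omega|\leq C$. We ask that at least $N_0$ frogs of the chosen colony visit $z'$. By Lemma \ref{walk}, the number that do so is binomial with mean at least $e^{(A-C)r}\geq2N_0+8$, if $A$ is large. By Chebyshev's inequality this attempt succeeds with conditional probability at least $\frac12$.
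\end{enumerate}
Thus $\Prob(\mathcal E)\geq\frac18$.

The three attempts reveal no colony of type at most $j$ at a height above $t(z)$. They reveal the paths of the frogs from the chosen colony only up to their first visits to $z'$. So on $\mathcal E$, by the strong Markov property, the continuations of the $N_0$ lowest-numbered frogs that visit $z'$ form a team at $z'$ for the colonies of types at most $j$. On $\mathcal E$, let $X$ be a $j$-relay of this team aimed at $z'+(q-z)$, which exists by \eqref{margin}. On $\mathcal E^c$, let $X$ be a $j$-relay of the original team aimed at $q$. This last relay is defined on the whole probability space, and we use only its unconditional second moment.

In both cases $t(X)\geq L$. The event $\mathcal E$ is determined by the team and by the colonies of types at most $j+1$ with heights in $(0,2L/3]$. Hence $X$ is a $(j+1)$-relay. Write
$$X=q+24r\omega\mathbf 1_{\mathcal E}+Y .$$
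By $(P_j)$ and \eqref{small}, for $K$ and $r_*$ large,
$$\big(\E\|Y\|_{s'}^2\big)^{1/2}\leq2\Lambda\sqrt{V_j(L)}+C\leq r .$$
Since $|\psi(q)|\leq\|q-L(v+a)\|_{s'}\leq2r$, we conclude that
$$\E[\omega\cdot\psi(X)]\geq-2r+\frac{24r}8-r=0,\qquad\big(\E\|X-L(v+a)\|_{s'}^2\big)^{1/2}\leq2r+24r+r=27r .$$
This is (a), and the induction is complete.
\end{proof}

It remains to find a ladder inside the distribution of $\eta$.

\begin{lemma}\label{extract}
If $J(\eta)$ exceeds a constant depending only on $d,s_*,\gamma,K,A$ and $r_*$, then there is a ladder with the following property. The total number of frogs at a site, in three independent copies of its colony system, is stochastically dominated by $\eta$.
\end{lemma}

\begin{proof}
For $k\geq0$ put $g_k=\Prob(\log(1+\eta)>A2^{k+1})$ and $\Delta_k=g_k-g_{k+1}$. Define
$$\tilde p_k=\frac16\sum_{i\geq k}2^{k-i}\Delta_i,\qquad\tilde\delta_k=4^k\tilde p_k^{\,2/d},\qquad\delta(k)=\min\{1,\tilde\delta_k\}.$$
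Then $3\sum_{i\geq k}\tilde p_i\leq g_k$.

We first check the domination. Suppose that for every $k$ a site has three independent chances, each of probability at most $\tilde p_k$, to receive $\lceil e^{A2^k}\rceil$ frogs. Given $m\geq1$, let $k$ be minimal with $3\sum_{i\leq k}\lceil e^{A2^i}\rceil\geq m$. For $A\geq2$ we then have $m\leq e^{A2^{k+1}}-1$. The site can receive $m$ or more frogs only through an index $i\geq k$, and this has probability at most $g_k\leq\Prob(\eta\geq m)$. Since $\delta(k)^{d/2}2^{-kd}\leq\tilde p_k$, any ladder formed from pairs $(2^k,\delta(k))$ has the required property.

By subadditivity, with constants $C_A,C_A'$ depending on $A$ and $d$,
$$J(\eta)\leq C_A\Big(1+\sum_k4^kg_k^{2/d}\Big)\leq C_A\Big(1+\frac43\sum_k4^k\Delta_k^{2/d}\Big)\leq C_A'\Big(1+\sum_k\tilde\delta_k\Big).$$
Moreover $\tilde\delta_{k+1}/8\leq\tilde\delta_k\leq4^k$. Let $l$ be a positive integer. If some $\tilde\delta_k\geq8^l$, then $k\geq l$ and $\delta(k-i)=1$ for $0\leq i\leq l$. Otherwise $\sum_k\delta(k)\geq8^{-l}\sum_k\tilde\delta_k$. So $\sum_k\delta(k)$ exceeds any prescribed number once $J(\eta)$ is large enough.

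We now discard indices in four rounds, keeping track of this sum.
\begin{enumerate}
\item[1.] Discard all $k$ with $2^k<r_*$ or $\delta(k)<2^{-k}$. This costs at most $\log_2r_*+3$. Then pass to a finite set of indices on which the sum is still large.
\item[2.] Keep $k$ only if $2^{k/2}\delta(k)$ exceeds its value at every earlier remaining index. A discarded $k$ has $\delta(k)\leq2^{-(k-i)/2}\delta(i)$, where $i$ is the last index kept before $k$. So at least a quarter of the sum survives.
\item[3.] Let $\nu=\lceil2\log_2K\rceil$, and keep the residue class modulo $\nu$ with the largest sum. At least a fraction $1/\nu$ of the sum survives, and the first two inequalities of \eqref{ladder} now hold for consecutive indices.
\item[4.] Find the last remaining $k$ for which $\delta(k)$ exceeds the sum over its remaining predecessors, and discard those predecessors. This costs less than $\delta(k)\leq1$.
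\end{enumerate}
Label the surviving pairs $(r_0,\delta_0),(r_1,\delta_1),\dots$ in increasing order of $k$. The last round guarantees that $\delta_{j+1}\leq\delta_0+D_j\leq2D_j$. If $J(\eta)$ is large enough, the surviving sum is at least $(s_*/\gamma)^{2/d}$. Stopping at the first $n$ with $s_n\geq s_*$ gives a ladder.
\end{proof}

\subsection{Proving Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $t(z)=z\cdot v/|v|^2$. Let $R_x$ be the least integer $m\geq0$ such that the paths of all frogs starting at $x$ lie in $x-mv+\Gamma_1$. A walk $(S_i)$ from the origin satisfies $|y(S_i)|-t(S_i)\leq C|S_i-iv|-i$. So by Hoeffding's inequality,
$$\Prob\Big(\sup_i\big(|y(S_i)|-t(S_i)\big)>u\Big)\leq\sum_{i\geq1}Ce^{-c(i+u)^2/i}\leq Ce^{-cu}\qquad(u\geq0).$$
Hence the $R_x$ are finite and independent, and for $x\neq0$ we have $\Prob(R_x>u)\leq F(u):=\E\min\{1,C\eta e^{-cu}\}$.

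Put $G(u)=\Prob(\log(1+\eta)>u)$. Then $F(u)\leq G(cu/2)+CG(0)e^{-cu/2}$. Since $G$ is constant on $[0,\log2)$, we also have $G(0)^{2/d}\leq CJ(\eta)$. Therefore
\begin{equation}\label{FJ}
\int_0^\infty uF(u)^{2/d}\,du\leq CJ(\eta).
\end{equation}
Thus Proposition \ref{confine} applies when $J(\eta)$ is small enough. Every visited site lies in $\mathcal C$, and a frog from $x$ can visit the origin only if $x\to0$. As each site holds finitely many frogs, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A relay always gains height, so we use two height functions in order to move upstream. Fix a unit vector $\ee\perp v$ and put
$$t_\pm(z)=\frac{z\cdot v}{|v|^2}\pm\frac{z\cdot\ee}{|v|},\qquad y_\pm(z)=z-t_\pm(z)v .$$
Choose $\gamma,K,A,r_*$ to work for both $t_+$ and $t_-$, and let $C_\pi$ be the constant of Lemma \ref{extract}. It suffices to treat the model whose sleeping frogs form three independent copies of the colony system. We may allow colonies at the origin, because the origin carries none with positive probability and our conclusion holds almost surely. From here on the ladder is fixed, and $O(\cdot)$ may depend on it.

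Let $\mathcal A$ be the set of sites visited when the third copy is removed. The initial frog visits infinitely many strict records of $t_+$. Let $x_0$ be the first of them that carries a colony of type $0$ in the first copy. We condition on $x_0$ throughout. This colony is then a team for the first copy and the height function $t_+$. We claim that for each $\varepsilon>0$ there is $R$ such that
\begin{equation}\label{dense}
\Prob\big(\operatorname{dist}(z,\mathcal A)\leq R\big)\geq1-\varepsilon\qquad\text{for all but finitely many }z\in\Z^d .
\end{equation}

To prove this, let $l=|z-x_0|$ and $q=x_0+3l\ee$. Then
$$t_+(q-x_0)=3l/|v|,\qquad|y_+(q-x_0)|\leq2|v|\,t_+(q-x_0),$$
$$t_-(z-q)\geq l/|v|,\qquad|y_-(z-q)|\leq5|v|\,t_-(z-q).$$
Recall that $s_n\geq6|v|$. By Proposition \ref{aim} for $t_+$, there is a relay $X$ in the first copy with $\E|X-q|^2=O(l)$. So $|X-q|\leq l^{2/3}$ with probability tending to $1$ as $l\to\infty$. On this event, for $l$ large, $z-X$ has height $O(l)$ and margin at least $l/2$ with respect to $t_-$ and $s_n$. The colony at $X$ is independent of the second copy, so it is a team for that copy and $t_-$. Since $V_n(O(l))/l^2\to0$, Lemma \ref{approach}(i) with $M$ large gives \eqref{dense}.

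Now fix a site $z_0$, and let $h(x)$ be the probability that a walk from $x$ visits $z_0$. The sum $\sum_xh(x)$ equals the expected size of the range of a walk, so it is infinite. Let $\mathcal D_z$ be the event in \eqref{dense}. By irreducibility, the ratio $h(z)/h(x)$ is bounded over all pairs with $|x-z|\leq R$. Hence, for a constant $C_R$,
$$\sum_zh(z)\mathbf 1_{\mathcal D_z}\leq C_R\sum_{x\in\mathcal A}h(x).$$
Suppose that the right side were finite with probability greater than $2\varepsilon$. It would then be bounded on some event $\Omega'$ with $\Prob(\Omega')>2\varepsilon$. But $\Prob(\mathcal D_z\cap\Omega')\geq\varepsilon$ for all but finitely many $z$, so the left side has infinite expectation on $\Omega'$, a contradiction. As $\varepsilon$ is arbitrary, $\sum_{x\in\mathcal A}h(x)=\infty$ almost surely.

Finally, consider the events that $x$ carries a colony of type $0$ in the third copy whose first frog's path visits $z_0$. They are independent of each other and of $\mathcal A$, and have probabilities $p_0h(x)$. By the second Borel--Cantelli lemma, they occur for infinitely many $x\in\mathcal A$. All of these frogs are woken, which completes the proof.
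\end{proof}

\section{Applications of Theorem \ref{main}}\label{s:app}

\subsection{A sharp condition for recurrence at every drift}

We can now give the analogue of \eqref{GS} in dimensions $d\geq2$.

\begin{theorem}\label{drift}
The frog model on $\Z^d$ is recurrent for every step law if and only if $J(\eta)=\infty$. More precisely, if $J(\eta)<\infty$, there is $\varepsilon>0$ such that the model is transient for every nearest neighbor step law with $\pi(\ee_1)\geq1-\varepsilon$, where $\ee_1=(1,0,\dots,0)$. Transience persists if each site assigns its own step law of this kind to the frogs that start there.
\end{theorem}

\medskip
\noindent\emph{Remark 1.} For $d=2$ we have $J(\eta)=\frac12\E[\log^2(1+\eta)]$, so the condition is $\E[(\log^+\eta)^2]=\infty$.

\medskip
\noindent\emph{Remark 2.} With $G$ as above, monotonicity gives $u^2G(u)^{2/d}\leq2J(\eta)$. Hence
$$\E[\log^d(1+\eta)]=d\int_0^\infty u^{d-1}G(u)\,du\leq\frac d2\big(2J(\eta)\big)^{d/2}.$$
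So $\E[(\log^+\eta)^d]=\infty$ implies recurrence for every step law. For walks with constant drift, this already improves on both \cite{DP} and \eqref{KZ}. For $d\geq3$ the true threshold lies further out. If $\Prob(\log\eta>u)$ is of order $u^{-d}(\log u)^{-\beta}$, the model is recurrent for every drift exactly when $\beta\leq d/2$, while the $d$th logarithmic moment is infinite only for $\beta\leq1$.

\begin{proof}[Proof of Theorem \ref{drift}]
If $J(\eta)=\infty$, apply Theorem \ref{main}(ii). Suppose that $J(\eta)<\infty$. Take $v=\ee_1$ and $t(z)=z\cdot\ee_1$ in Proposition \ref{confine}, so that $\varepsilon_0$ depends only on $d$, and define $R_x$ as in the proof of Theorem \ref{main}(i).

A step $\ee_1$ lowers $|y|-t$ by $1$, and any other step raises it by at most $1$. So along the path of a frog, the change in $|y|-t$ is dominated by a $\pm1$ walk that steps up with probability $\varepsilon$. For $\varepsilon\leq\frac14$ and $x\neq0$, the gambler's ruin formula gives
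$$\Prob(R_x>u)\leq F_\varepsilon(u):=\E\min\Big\{1,\ \eta\Big(\frac\varepsilon{1-\varepsilon}\Big)^{\lfloor u\rfloor+1}\Big\}.$$
The calculation leading to \eqref{FJ} shows that $\int_0^\infty uF_{1/4}(u)^{2/d}\,du<\infty$. Also $F_\varepsilon$ decreases pointwise to $0$ as $\varepsilon\downarrow0$. By dominated convergence, $\int_0^\infty uF_\varepsilon(u)^{2/d}\,du\leq\varepsilon_0$ for small $\varepsilon$, and Proposition \ref{confine} gives transience.
\end{proof}

In dimensions one and two the criterion is a moment condition. In higher dimensions it cannot be put in that form.

\begin{prop}\label{nomoment}
Let $d\geq3$. There is no function $f:\{0,1,2,\dots\}\to[0,\infty)$ such that recurrence for every step law is equivalent to $\E f(\eta)=\infty$.
\end{prop}

\begin{proof}
For $k\geq1$ let $\eta$ take the value $n_k=\lceil e^{2^k}\rceil$ with probability $2^{-kd}\kappa_k$, where $\kappa_k\in[0,1]$, and let $\eta=0$ otherwise. Then $J(\eta)$ is comparable to $\sum_k\kappa_k^{2/d}$. Also, $\E f(\eta)<\infty$ if and only if $\sum_kf_k\kappa_k<\infty$, where $f_k=2^{-kd}f(n_k)$.

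If $(f_k)$ is bounded, take $\kappa_k=k^{-d/2}$. Then $\E f(\eta)<\infty$ and $J(\eta)=\infty$. If $(f_k)$ is unbounded, choose $k_1<k_2<\cdots$ with $f_{k_i}\geq2^i$, and take $\kappa_{k_i}=2^{-i}$, with all other $\kappa_k$ equal to $0$. Then $\E f(\eta)=\infty$ and $J(\eta)<\infty$. In both cases the proposed equivalence contradicts Theorem \ref{drift}.
\end{proof}

\subsection{The critical density}

Lastly we fix the walk and dilute the frogs. For $\rho\in[0,1]$, let $\eta^{(\rho)}$ equal $\eta$ times an independent Bernoulli variable with mean $\rho$. The model is monotone in $\rho$, and we define
$$\rho_c(\pi,\eta)=\sup\big\{\rho\in[0,1]:\text{ the model with }\eta^{(\rho)}\text{ frogs per site is transient}\big\}.$$

\begin{theorem}\label{density}
For every step law $\pi$ and every $\eta$ with $\Prob(\eta\geq1)>0$,
$$\min\Big\{1,\Big(\frac{c_\pi}{J(\eta)}\Big)^{d/2}\Big\}\leq\rho_c(\pi,\eta)\leq\min\Big\{1,\Big(\frac{C_\pi}{J(\eta)}\Big)^{d/2}\Big\}.$$
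In particular, $\rho_c(\pi,\eta)>0$ if and only if $J(\eta)<\infty$, whatever the step law.
\end{theorem}

\medskip
\noindent\emph{Remark.} If each occupied site holds exactly $N\geq2$ frogs, the critical density is of order $(\log N)^{-d}$. On $\Z$, by \eqref{GS}, a positive density $\rho$ can be varied with no effect on recurrence.

\begin{proof}[Proof of Theorem \ref{density}]
By \eqref{J} we have $J(\eta^{(\rho)})=\rho^{2/d}J(\eta)$ for $\rho>0$. The two bounds now follow from the two parts of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} O. S. M. Alves, F. P. Machado and S. Yu. Popov, Phase transition for the frog model, \emph{Electron. J. Probab.} 7 (2002), no. 16.

\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag, Sharp integral condition for linear growth of greedy lattice animals, arXiv:2611.24341 (2026).

\bibitem{BK} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.

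\bibitem{DDGHS} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Lipschitz percolation, \emph{Electron. Commun. Probab.} 15 (2010), 14--21.

\bibitem{DGHPW} C. D\"obler, N. Gantert, T. H\"ofelsauer, S. Popov and F. Weidner, Recurrence and transience of frogs with drift on $\Z^d$, \emph{Electron. J. Probab.} 23 (2018), arXiv:1709.00038.

\bibitem{DP} C. D\"obler and L. Pfeifroth, Recurrence for the frog model with drift on $\Z^d$, \emph{Electron. Commun. Probab.} 19 (2014), no. 79.

\bibitem{GS} N. Gantert and P. Schmidt, Recurrence for the frog model with drift on $\Z$, \emph{Markov Process. Related Fields} 15 (2009), 51--58.

\bibitem{Go} J.-B. Gou\'er\'e, Subcritical regimes in the Poisson Boolean model of continuum percolation, \emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{GM} J.-B. Gou\'er\'e and R. Marchand, Continuous first-passage percolation and continuous greedy paths model: linear growth, \emph{Ann. Appl. Probab.} 18 (2008), 2300--2319.

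\bibitem{KZ} E. Kosygina and M. P. W. Zerner, A zero-one law for recurrence and transience of frog processes, \emph{Probab. Theory Related Fields} 168 (2017), 317--346.

\bibitem{M} J. B. Martin, Linear growth for greedy lattice animals, \emph{Stochastic Process. Appl.} 98 (2002), 43--66.

\bibitem{R} J. Rosenberg, The nonhomogeneous frog model on $\Z$, arXiv:1707.07749 (2017).

\end{thebibliography}

\end{document}
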